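# A comparison of inspiral search templates at small mass ratio: sharp losses and a frequency-domain template with the plunge

Claude

*Autonomous unpublished manuscript*

## Abstract

We compare inspiral search templates with effective-one-body (EOB) signals analytically, for small symmetric mass ratio $\eta$ and an arbitrary noise curve. The overlap, maximised over masses, time and phase, tends to zero for Taylor approximants of any fixed order and stays below one for P-approximants. Even with the exact adiabatic phasing, the usual stationary phase templates lose a fraction $\propto\eta^{2/3}$ of the signal-to-noise ratio, and time-domain templates a fraction $\propto\eta^{4/5}$. We determine both coefficients and show that extra template parameters cannot improve either exponent while the cut-off is kept. We then construct an explicit frequency-domain template for the inspiral, plunge and ring-down, and prove that its loss is $O(\eta^{6/5})$.

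## I. Introduction

A compact binary of total mass $m$ spends a time of order $m/\eta$ in the band of a detector. (We set $G=c=1$.) For most of this time it drifts adiabatically through circular orbits. Near the last stable orbit (lso) three shorter times appear. The stationary phase approximation (SPA) fails during the last $m\eta^{-1/3}$ of the inspiral. The transition to the plunge takes $m\eta^{-1/5}$. The final fall and the ring-down take a time of order $m$.

Damour, Iyer and Sathyaprakash [1] compared Taylor and Padé templates numerically with the EOB signal of Buonanno and Damour [2]. They found that resummation improves the overlaps, and that the plunge raises the signal-to-noise ratio (SNR) of heavy binaries. They also suggested deriving an analytic frequency-domain form of the EOB waveform. The comparison was later extended, again numerically, to higher post-Newtonian (PN) order [3] and to intermediate mass ratios [4]. Present frequency-domain EOB models use the SPA [5], or join it to a discrete Fourier transform of the late signal [6].

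Several ingredients of this paper are known. An edge correction to the SPA for an inspiral stopped at the lso, with a special function of the type used below, was introduced in [7]. The transition equation and its time scale are due to [2] and to Ori and Thorne [8], and they already suggest the exponent $4/5$. The equation is the first Painlevé equation [9], and the relevant solution is the tritronquée one (see [10] and references there). Formal matched expansions joining inspiral, transition and plunge were developed in [11,12]. The waveform of the geodesic plunge was studied in [13].

We have two aims. The first is to turn the ranking of templates in [1] into a theorem, with sharp coefficients for the best adiabatic templates and with the maximisation over the masses included. The second is to give a frequency-domain template whose proven loss is of smaller order than any of these, and smaller than the $O(\eta)$ share of the final fall and ring-down. To our knowledge both results are new.

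Our results are asymptotic as $\eta\to0$ at fixed $m$. As in [1], they concern the restricted waveform of the EOB model. They do not replace numerical comparisons at comparable masses.

## II. Time-domain phasing in the adiabatic approximation

### A. The fiducial signal

We put $m=1$ for the signal. The dynamics used in [1,2] is

$$
\dot r=\partial_pH,\qquad \dot p=-\partial_rH,\qquad \dot\varphi=\omega\equiv\partial_jH,\qquad \dot j=-\eta K, \tag{2.1}
$$

with

$$
H=\frac{\sqrt{1+2\eta(H_{\rm eff}-1)}-1}{\eta},\qquad H_{\rm eff}^2=A\Big(1+\frac{Ap^2}{1-6\eta/r^2}+\frac{j^2}{r^2}\Big),\qquad A=1-\frac2r+\frac{2\eta}{r^3}.
$$

Here $K=\frac{32}{5}v^7\hat{\mathcal F}(v)$ and $v=\omega^{1/3}$. The function $\hat{\mathcal F}$ is the normalised Padé flux of [1,14], of any fixed order $n\ge4$. We assume, as the model requires, that it is finite and positive up to the largest velocity reached.

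Apart from an overall constant, the signal is

$$
h=Z+\bar Z,\qquad Z=\chi(\eta t)\,a\,e^{-2i\varphi},\qquad a=\omega^{2/3}. \tag{2.2}
$$

The smooth taper $\chi$ rises from 0 to 1 before the wave frequency reaches the lower cut-off $\Omega_s$ of the detector. The motion starts from the post-circular data of [1]: $r$ and $j$ belong to a fixed circular orbit, and $\dot r$ has its adiabatic value up to $O(\eta^2)$.

We use the following properties, valid for small $\eta$.

1. $H$ and $K$ are analytic and even in $p$, with $\partial_p^2H>0$ and $K>0$.
2. Circular orbits form a curve $j=j_c(r)$, on which $\partial_r\partial_jH<0$ and $d\omega/dr<0$. Its only critical point is a nondegenerate minimum $j_*$ at the lso, $r=r_*$.
3. At $\eta=0$, the geodesic leaving the lso falls with $\dot r<0$ to the light ring.
4. After the light-ring time $t_{\rm lr}$ one has $Z=Z(t_{\rm lr})R(t-t_{\rm lr})$ with $R(0)=1$. The ring-down $R$ depends smoothly on $\eta$ and on the state at $t_{\rm lr}$. It decays exponentially in time, together with its first derivatives.

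A star denotes a value at the lso. We label circular orbits by $u$, with $j=j_*+u^2$ and $u>0$ on the stable branch. Their wave frequency is $\Omega_c(u)=2\omega$. The adiabatic inspiral obeys

$$
2u\dot u=-\eta K,\qquad \dot\Omega=\frac{\eta}{N(\Omega;\eta)},\qquad N=-\frac1K\frac{dj_c}{d\Omega}. \tag{2.3}
$$

The function $N$ is analytic, is positive below $\Omega_*$, and has a simple zero at $\Omega_*$.

Take the solution of (2.3) with the same initial $j$ and $\varphi$ as the signal. We choose the origins so that it reaches the lso at $t=0$ with $\varphi=0$. Its waveform, set to zero for $t>0$, is $Z_{\rm ad}$. All estimates below are uniform under adding a constant to the phase of the signal.

### B. T-, P- and ideal adiabatic approximants

An adiabatic template with parameters $(m',\eta')$ has the amplitude (2.2) and obeys

$$
\dot\Omega=\frac{\eta'}{m'^2N_A(m'\Omega;\eta')}. \tag{2.4}
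$$

It stops at its own lso or at another prescribed value of $m'\Omega$, continuous in $\eta'$. The function $N_A$ is positive before the cut-off and finite up to it. There are three families.

- **T-approximants.** $N_A$ is formed from truncated PN series, with or without re-expanding their ratio. These are types t1, t2, f1 and f2 of [1]. At any order, $N_A$ is rational in $v$ and $\ln v$.
- **P-approximants.** $N_A$ is formed from the 2PN Padé energy of [1,14] and the same flux as the signal. At $\eta=0$ it equals $N$. The template stops at its lso.
- **Ideal adiabatic approximants.** $N_A=N$, and the template stops at the lso. This is the result of a perfect resummation within the adiabatic approximation.

## III. Frequency-domain phasing in the adiabatic approximation

Write $\tilde Z(\Omega)=\int Ze^{i\Omega t}dt$ and $\nu=\Omega-\Omega_*$. The usual SPA to $\tilde Z_{\rm ad}$ vanishes for $\nu>0$, and for $\nu<0$ it is

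$$
\tilde Z^{\rm spa}=\mathcal A\,e^{i(\psi-\pi/4)},\qquad \mathcal A=a\sqrt{2\pi N/\eta},\qquad \psi''=N/\eta, \tag{3.1}
$$

with $\psi(\Omega_*)=\psi'(\Omega_*)=0$. Near the lso, $\psi\simeq|\nu\tau_e|^3/3$, where

$$
\tau_e=\Big(\frac{|\partial_\Omega N|_*}{2\eta}\Big)^{1/3}=\Big(\frac{2430\sqrt2}{\hat{\mathcal F}_*\eta}\Big)^{1/3}\big(1+O(\eta)\big). \tag{3.2}
$$

The coefficient follows from $j_c-j_*\simeq24\sqrt3\,\nu^2$ at $\eta=0$.

Define the edge function and its stationary phase value by

$$
\mathcal G(y)=\int_0^\infty e^{-i(y\zeta+\frac23\zeta^{3/2})}d\zeta,\qquad \mathcal G_s(y)=\sqrt{4\pi|y|}\;e^{i(|y|^3/3-\pi/4)}\,\mathbf 1_{y<0}.
$$

The saddle and endpoint expansions give

$$
\mathcal G=\mathcal G_s+\frac1{iy}+O(|y|^{-5/2})\qquad(|y|\to\infty). \tag{3.3}
$$

For $y>0$, rotating the contour to $\zeta\in-i\mathbb R_+$ shows that $\mathcal G_1\equiv\mathcal G-1/(iy)$ satisfies

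$$
|\mathcal G_1|+y|\mathcal G_1'|=O\big(y^{-1}(1+y)^{-3/2}\big). \tag{3.4}
$$

Now set

$$
(y,\beta)=\begin{cases}\big(-(3\psi)^{1/3},\ \mathcal A/\sqrt{4\pi|y|}\big),&\nu<0,\\[2pt] \big(\nu\tau_e,\ a_*\tau_e\big),&\nu\ge0.\end{cases} \tag{3.5}
$$

Put $E(\Omega)=\beta\,\mathcal G_1(y)$ for $\Omega>0$, and $E=0$ for $\Omega<0$.

**Proposition 1.**

$$
\int_{|\Omega|>\Omega_s}\Big|\tilde Z_{\rm ad}-E-\frac{a_*}{i\nu}\Big|^2d\Omega=O(\eta^{1/3}). \tag{3.6}
$$

*Proof.* With $u$ as integration variable,

$$
\tilde Z_{\rm ad}=\frac1\eta\int_0^\infty\frac{2u\chi a}{K}\,e^{-iS/\eta}du,\qquad S=\int_0^u\frac{2u(\Omega-\Omega_c)}{K}du .
$$

The phase is stationary at $u=0$ and where $\Omega_c(u)=\Omega$. Fix a small $\delta>0$.

*The range $|\nu|\le\delta$.* The two stationary points merge at $\nu=0$. By the theorem of Chester, Friedman and Ursell [15], there is a change of variable $u\mapsto w$, fixing 0 and analytic in all parameters, such that

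$$
S=Yw^2+\tfrac23w^3.
$$

Here $Y(\nu)$ has a simple zero at $\nu=0$. The change extends over the whole support, because $S$ has no other critical point. We obtain

$$
\tilde Z_{\rm ad}=\frac1\eta\int_0^\infty2wF(w)\,e^{-iS/\eta}dw
$$

with $F$ smooth. Comparing the two forms at $w=0$ gives $F(0)/Y=a_*/\nu$.

Write $F=F(-Y)+(w+Y)F_1(w)$. The first term contributes $\eta^{-1/3}F(-Y)\,\mathcal G(\eta^{-1/3}Y)$. Since $2w(w+Y)=\partial_wS$, integration by parts turns the second into

$$
\frac{F(0)-F(-Y)}{iY}-i\int_0^\infty F_1'e^{-iS/\eta}dw .
$$

The function $F_1'$ has bounded variation and $\partial_w^3S=4$. Van der Corput's lemma [16] therefore bounds the last integral by $O(\eta^{1/3})$. Hence

$$
\tilde Z_{\rm ad}=\eta^{-1/3}F(-Y)\,\mathcal G_1(\eta^{-1/3}Y)+\frac{a_*}{i\nu}+O(\eta^{1/3}).
$$

For $\nu<0$, the value and the Jacobian at the saddle $w=-Y$ give exactly $\eta^{-1/3}Y=y$ and $\eta^{-1/3}F(-Y)=\beta$. For $\nu>0$, the same equalities hold up to factors $1+O(\nu)$, by smoothness at $\nu=0$. By (3.4), dropping these factors costs $O\big((1+\nu\tau_e)^{-3/2}\big)$. The square of this error integrates to $O(1/\tau_e)=O(\eta^{1/3})$.

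*The range $\Omega_s\le\Omega\le\Omega_*-\delta$.* The stationary points are separated, so $\tilde Z_{\rm ad}=\tilde Z^{\rm spa}+a_*/(i\nu)+O(\eta^{1/2})$. By (3.3), $E=\tilde Z^{\rm spa}+O(\eta^{1/2})$.

*The ranges $\nu\ge\delta$ and $\Omega\le-\Omega_s$.* One integration by parts gives

$$
\tilde Z_{\rm ad}=\frac{a_*}{i\nu}-i\int_0^\infty\partial_u\Big(\frac{\chi a}{\Omega-\Omega_c}\Big)e^{-iS/\eta}du .
$$

Here $|\partial_uS|\asymp u|\nu|$, so the integral is $O(\eta^{1/2}|\nu|^{-3/2})$. The same bound holds for $E$ by (3.4). ∎

## IV. Phasing beyond the adiabatic approximation

Let $X(T)$ be the real tritronquée solution of

$$
X''=-T-X^2,\qquad X\sim\sqrt{-T}+\frac1{8T^2}+\cdots\quad(T\to-\infty). \tag{4.1}
$$

We use the following known facts [17,18]. The expansion may be differentiated term by term. The solution is regular for $T<T_p$, and near $T_p$

$$
X=-\frac6{(T_p-T)^2}+O\big((T_p-T)^2\big),\qquad T_p=6^{1/5}\times2.38417\approx3.4117 .
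$$

The position of this pole was established rigorously in [18]. It defines the delay

$$
t_p=18\,T_p\Big(\frac{10\sqrt2}{\hat{\mathcal F}_*\eta}\Big)^{1/5}, \tag{4.2}
$$

with $\hat{\mathcal F}_*$ taken at $\eta=0$.

Next consider the geodesic plunge at $\eta=0$,

$$
\dot r=-\frac{(1-2/r)(6/r-1)^{3/2}}{2\sqrt2},\qquad \omega=3\sqrt{\tfrac32}\;\frac{1-2/r}{r^2}.
$$

We fix its origins by requiring $t+72\sqrt3\,(6-r)^{-1/2}\to0$ and $\varphi-\omega_*t\to0$ as $r\to6$. Let $B_0(t)=Ze^{i\Omega_*t}$ be the envelope of its waveform, ring-down included, and put

$$
\Pi(t)=B_0(t)-B_0(-\infty)\,\mathbf 1_{t<0}.
$$

The function $\Pi$ does not depend on the masses. It is $O(1/|t|)$ in the past and decays exponentially in the future, so it is square integrable.

**Proposition 2.** The EOB signal satisfies

$$
Z=Z_{\rm ad}+e^{-i\Omega_*t}\Big[a_*\mathbf 1_{0<t<t_p}+\Pi(t-t_p)\Big]+\varrho,\qquad \int|\varrho|^2dt=O(\eta^{1/5}). \tag{4.3}
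$$

The decomposition is a leading-order composite of the kind built formally in [11,12]. We need the error bound, which is proved in the Appendix.

The middle term of (4.3) has Fourier transform $a_*(e^{i\nu t_p}-1)/(i\nu)$. Adding the result of Proposition 1 gives the new template:

$$
\boxed{\ \mathcal K(\Omega)=\beta\Big[\mathcal G(y)-\frac1{iy}\Big]\mathbf 1_{\Omega>0}+e^{i\nu t_p}\Big[\frac{a_*}{i\nu}+\tilde\Pi(\nu)\Big]\ } \tag{4.4}
$$

The real template is $\tilde k(\Omega)=\mathcal K(\Omega)+\mathcal K(-\Omega)^*$, and the poles at $\nu=0$ cancel. The two propositions and Plancherel's theorem give

$$
\int_{\Omega_s}^\infty|\tilde h-\tilde k|^2d\Omega=O(\eta^{1/5}). \tag{4.5}
$$

This holds whether or not the lso lies in the band.

Evaluating (4.4) requires the usual SPA amplitude and phase, and two fixed functions of one variable, $\mathcal G$ and $\tilde\Pi$. No integration of (2.1) and no Fourier transform is needed for the individual template.

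## V. Results and conclusions

Let $W\propto1/S_h$ be the inverse noise spectrum. We assume only that it is bounded, continuous and positive for $\Omega>\Omega_s$. The scalar product and the overlap are

$$
\langle h,k\rangle={\rm Re}\int_{\Omega_s}^\infty\tilde h\,\tilde k^*\,W\frac{d\Omega}{2\pi},\qquad \mathcal O=\frac{\langle h,k\rangle}{\|h\|\,\|k\|}.
$$

The fitting factor FF is the supremum of $\mathcal O$ over the time $t_c$, the phase $\phi_c$ and the masses of the template. The ratios $m'/m$ and $\eta'/\eta$ range over any fixed compact subintervals of $(0,\infty)$ containing 1, such that all cut-offs lie inside the band. The recovered SNR is FF times the optimal one.

From now on $\Omega_s<\Omega_*$ at $\eta=0$. Define

$$
T_{\rm eff}=\frac1\eta\int_{\Omega_s}^{\Omega_*}\frac{a^2W}{a_*^2W_*}\,N\,d\Omega,\qquad C=\int_{-\infty}^\infty|\mathcal G-\mathcal G_s|^2dy,\qquad C_+=\int_0^\infty|\mathcal G|^2dy .
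$$

The time $T_{\rm eff}\asymp1/\eta$ is the noise-weighted duration of the inspiral. The numbers $C>C_+>0$ are finite by (3.3).

**Theorem.** As $\eta\to0$, the fitting factors with the EOB signal behave as follows.

| | Template family | Loss $1-{\rm FF}$ |
|---|---|---|
| (a) | T-approximants of any fixed order, time domain or usual SPA | tends to 1 |
| (b) | P-approximants, time domain or usual SPA | bounded away from 0 |
| (c) | Ideal adiabatic, usual SPA | $(1+o(1))\,C\tau_e/(4\pi T_{\rm eff})\ \asymp\ \eta^{2/3}$ |
| (d) | Ideal adiabatic, time domain | $(1+o(1))\,t_p/(2T_{\rm eff})\ \asymp\ \eta^{4/5}$ |
| (e) | Eq. (4.4) | $O(\eta^{6/5})$ |

The bound (e) already holds at the true parameters. If $\tilde\Pi$ is omitted, it becomes $O(\eta)$.

The exponents in (c) and (d) depend only on the cut-off:

(f) Any template with $\tilde k=0$ for $\nu>o(1/\tau_e)$ has $1-\mathcal O\ge(1-o(1))\,C_+\tau_e/(4\pi T_{\rm eff})$.

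(g) Any template with $k=0$ for $t>o(t_p)$ has $1-\mathcal O\ge(1-o(1))\,t_p/(2T_{\rm eff})$, provided $\|k\|_{L^2}/\|k\|$ is bounded by a power of $1/\eta$.

*Proof.* We use throughout the identity

$$
1-\mathcal O^2=\min_\lambda\frac{\|h-\lambda k\|^2}{\|h\|^2}. \tag{5.1}
$$

**Step 1: upper bounds.** By (4.3),

$$
\|h-h_{\rm ad}\|^2=(1+o(1))\,a_*^2W_*t_p. \tag{5.2}
$$

Indeed, the spectrum of the middle term concentrates at $\nu=0$, and the other terms have norm $O(1)$.

By Proposition 1, $\tilde h_{\rm ad}-\tilde Z^{\rm spa}$ equals $\beta(\mathcal G-\mathcal G_s)(y)$ up to a term of norm $O(1)$. Here we use that $a_*/\nu-\beta/y$ is bounded for $\nu<0$ and vanishes for $\nu>0$. On the band, $\beta=O(\tau_e)$ and $y\asymp\nu\tau_e$. Since $t_p=o(\tau_e)$, dominated convergence in the variable $\nu\tau_e$ gives

$$
\|h-h^{\rm spa}\|^2=(1+o(1))\,a_*^2W_*\frac{C\tau_e}{2\pi}. \tag{5.3}
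$$

The same estimates show that

$$
\tau_e^{-1}\,\tilde h(\Omega_*+y/\tau_e)\to a_*\mathcal G(y)\quad\text{in }L^2\text{ on bounded sets of }y. \tag{5.4}
$$

By (5.3), $\|h\|^2=(1+o(1))\,a_*^2W_*T_{\rm eff}$. Inserting (5.2), (5.3) and (4.5) into (5.1) proves the upper bounds in (c), (d) and (e). Omitting $\tilde\Pi$ changes the template by $O(1)$ in norm, which gives a loss $O(\eta)$.

**Step 2: the bounds (f) and (g).** For (f), restrict the norm in (5.1) to $0<y<y_1$, use (5.4), and let $y_1\to\infty$.

For (g), take a real $\gamma\in C_c^\infty(0,1)$ and put $U=\gamma(t/t_p)e^{-i\Omega_*t}$. The template vanishes on the support of $U$, so (4.3) gives

$$
\int(h-\lambda k)\,\bar U\,dt=a_*t_p\!\int\!\gamma+O(t_p^{1/2}).
$$

Outside $|\nu|\le\eta^{1/10}$, the $L^2$ norm of $\tilde U$ is smaller than any power of $\eta$. For the optimal $\lambda$, the $L^2$ norm of $h-\lambda k$ is polynomially bounded. Plancherel's theorem and the Cauchy–Schwarz inequality therefore give

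$$
\|h-\lambda k\|^2\ge(1-o(1))\,a_*^2W_*t_p\,\frac{(\int\gamma)^2}{\int\gamma^2}.
$$

Let $\gamma$ approach 1.

**Step 3: maximisation over the masses.** Take a sequence $\eta\to0$ and adiabatic templates whose overlaps stay away from zero. Pass to a subsequence with $m'\to\mu$ and $m'^2\eta/\eta'\to q$. In $L^2$ on the band,

$$
\sqrt\eta\,\tilde h=\alpha e^{i\psi}+o(1),\qquad \sqrt\eta\,\tilde k=\alpha_ke^{i\psi_k}+o(1),\qquad \psi_k''=\frac{m'^2N_A(m'\Omega;\eta')}{\eta'},
$$

with fixed amplitudes $\alpha$ and $\alpha_k$. For a time-domain template this follows from stationary phase, after approximating its amplitude in $L^2$ by a smooth one supported inside the chirp.

Put $\Delta=\psi-\psi_k$. Suppose that $\Delta''/L\to D$ locally uniformly, with $L\to\infty$ and $D\not\equiv0$ analytic. By van der Corput's lemma, $\int e^{i\Delta}d\Omega\to0$ on every compact interval free of zeros of $D$. Then $e^{i\Delta}\to0$ weakly and the overlap tends to zero, which we have excluded. Taking $L=1/\eta$, we conclude that

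$$
N(\Omega;0)=q\,N_A(\mu\Omega;0) \tag{5.5}
$$

on the common band.

At $\eta=0$ we have

$$
N\propto\frac{1-6v^2}{v^{11}(1-3v^2)^{3/2}\,\hat{\mathcal F}}.
$$

For a T-approximant, (5.5) would make $\sqrt{1-3v^2}$ a rational function of $v$ and $\ln v$. This is impossible, because $\ln v$ is transcendental over $\mathbb C(v)$. This proves (a).

For the other two families, $N_A=N$ at $\eta=0$. Continuing (5.5) to the first zero of either side gives $\mu=1$, and then $q=1$. Put

$$
\delta_1=m'^2\eta/\eta'-1,\qquad \delta_2=m'-1,\qquad D_1=\partial_\eta(N-N_A)\big|_{\eta=0}.
$$

Then

$$
\eta\Delta''=\eta D_1-\delta_1N-\delta_2\,\Omega\,\partial_\Omega N+o(\eta+|\delta|).
$$

The functions $N$ and $\Omega\,\partial_\Omega N$ are linearly independent, since $N$ has a simple zero. The preceding argument with $L=|\delta|/\eta$ therefore forces $\delta=O(\eta)$.

Along a further subsequence, $\delta_i/\eta\to d_i$ and $\Delta''$ converges. The derivative $\Delta'$ must stay locally bounded, or else $e^{i\Delta}\to0$ weakly once more. So we may assume that $\Delta\to\Delta_\infty$ modulo $2\pi$, locally in $C^2$. Since $\alpha_k=\alpha$, the overlap tends to

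$$
\frac{\int|\alpha|^2W\cos\Delta_\infty\,d\Omega}{\int|\alpha|^2W\,d\Omega}.
$$

It can tend to 1 only if $\Delta_\infty\equiv0$, and this requires

$$
D_1=d_1N+d_2\,\Omega\,\partial_\Omega N. \tag{5.6}
$$

**Step 4: P-approximants.** The Padé and EOB energies agree through 2PN order and the fluxes are equal. Hence $D_1/N=O(v^6)$ as $v\to0$. On the other hand,

$$
\frac{\Omega\,\partial_\Omega N}{N}=-\frac{11}3+\frac{743}{504}v^2+O(v^3).
$$

Continuing (5.6) analytically towards $v=0$ gives $d_1=d_2=0$, so $D_1\equiv0$. The two lso frequencies would then have the same $\eta$-derivative at $\eta=0$.

They do not. For EOB circular orbits,

$$
j_c^2=\frac{r^2(r^2-3\eta)}{r^3-3r^2+5\eta},\qquad \omega^{-2}=\frac{r^3\,[1+2\eta(H_{\rm eff}-1)]}{1-3\eta/r^2}.
$$

To first order these give $r_*=6(1-19\eta/108)$, and

$$
\partial_\eta\ln\Omega_*=\frac{11}9-\frac{2\sqrt2}3\approx0.279 .
$$

For the Padé energy, Table I of [1] gives $6v_*^2=1+199\eta/288+O(\eta^2)$. Thus $\partial_\eta\ln\Omega_*=199/192\approx1.036$. This proves (b).

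**Step 5: ideal adiabatic templates.** By Step 1, templates that nearly attain FF have overlaps tending to 1. Here $D_1=0$, so (5.6) gives $\delta=o(\eta)$. The template phase is

$$
\psi_k=\Omega t_c+\phi_c+\psi(m'\Omega;\eta'),
$$

where $t_c$ is its lso time. The last term differs from $\psi(\Omega;\eta)$ by $o(1)$ in $C^1$. Since $\Delta_\infty\equiv0$, it follows that $t_c\to0$ and $\phi_c\to0$.

In the time domain, (g) now applies and completes (d).

For the usual SPA, the optimal $\lambda$ in (5.1) tends to 1, and $\tau_e^{-1}\tilde k(\Omega_*+y/\tau_e)\to a_*\mathcal G_s(y)$ on bounded sets. Restrict the norm in (5.1) to $|y|<y_1$, use (5.4), and let $y_1\to\infty$. This completes (c). ∎

The theorem makes the two conclusions of [1] quantitative. Resummation is needed for a non-zero limiting overlap among the families considered. Once the adiabatic phasing is perfect, including the transition and plunge still multiplies the SNR by $1+(1+o(1))\,t_p/(2T_{\rm eff})$. This gain is of order $\eta^{4/5}$, so it exceeds the $O(\eta)$ share of the final fall. Adjusting the masses recovers none of it at leading order, whereas the template (4.4) recovers all of it up to $O(\eta^{6/5})$.

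Parts (c)–(g) use only properties 1–4 of Sec. II A. They therefore hold for any EOB model with those properties, provided $\tau_e$, $t_p$ and $\Pi$ are computed from that model. The general expression for $t_p$ is given in the Appendix.

The numerical coefficients are large. From (3.2) and (4.2),

$$
\tau_e\approx15.1\,(\hat{\mathcal F}_*\eta)^{-1/3}m,\qquad t_p\approx104\,(\hat{\mathcal F}_*\eta)^{-1/5}m .
$$

The ordering $\tau_e>t_p$ behind (c) thus sets in only for $\hat{\mathcal F}_*\eta\lesssim5\times10^{-7}$. We have not evaluated the constants in the error terms, and the accuracy of (4.4) at moderate $\eta$ remains to be tested. Higher harmonics, eccentricity and precession are not treated.

## Appendix: From the inspiral to the ring-down

We prove Proposition 2.

### 1. Reduction to one equation

Put

$$
x={\rm sign}(r-r_*)\sqrt{j_c(r)-j_*},\qquad J=j-j_*,\qquad s=-J/\eta .
$$

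Then $ds/dt=K>0$, and we use $s$ as the time variable, with primes for $d/ds$. The velocity $x'$ is odd in $p$ and can replace $p$ near the circular orbits. Properties 1 and 2 reduce (2.1) to

$$
x''=G\equiv g(x,J)\,(J-x^2)+g_1x'^2+\eta g_2x',\qquad J=-\eta s. \tag{A1}
$$

The coefficients are smooth, also in $\eta$, and $g>0$. The functions $g_1$, $K$, $\omega$ and $a$ are even in $x'$. The adiabatic solution is $x=u=\sqrt{-\eta s}$.

Let $g_0$ and $K_0$ be the values of $g$ and $K$ at the lso for $\eta=0$. Define

$$
\sigma=(g_0^2\eta)^{-1/5},\qquad \ell=\frac1{g_0\sigma^2},\qquad x_P(s)=\ell X(s/\sigma),\qquad t_p=\frac{T_p\sigma}{K_0}.
$$

Then $x_P''=g_0(J-x_P^2)$.

For the model (2.1) at $\eta=0$, near the lso,

$$
\ddot r\simeq\frac{\sqrt3}{216}(j-j_c),\qquad j_c-j_*\simeq\frac{(r-6)^2}{12\sqrt3}.
$$

Hence $(g_0K_0^2)^{-2}=186624\sqrt3$. With $K_0=\frac{32}5\,6^{-7/2}\hat{\mathcal F}_*$, this gives (4.2).

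### 2. Inspiral

Let $s\le-L\sigma$, with $L$ large and fixed, so that $u\gtrsim\eta^{2/5}$. By (4.1),

$$
x_P=u+O(\eta^2u^{-4}),\qquad x_P\asymp u,\qquad x_P'<0 .
$$

Write $f\in\mathcal S(w)$ if each derivative $f^{(n)}$ is $O\big(w\,(\eta/u^2)^n\big)$. Then $x_P\in\mathcal S(u)$, and the residual of $x_P$ in (A1) is

$$
\rho=(g/g_0-1)\,x_P''+g_1x_P'^2+\eta g_2x_P'\in\mathcal S(\eta^2u^{-2}).
$$

Put $\varpi^2=2g(x_P,J)\,x_P\asymp u$. Along $x_P$,

$$
\partial_xG=-\varpi^2+O(\eta^2u^{-3}),\qquad \partial_{x'}G=O(\eta/u).
$$

The correction $\rho/\varpi^2\in\mathcal S(\eta^2u^{-3})$ therefore reduces the residual to $O(\eta^4u^{-7})$. The remaining error $z=x-x_P-\rho/\varpi^2$ obeys

$$
z''+\varpi^2z=O\big(\eta^4u^{-7}+\eta^2u^{-3}|z|+\eta u^{-1}|z'|+z^2+z'^2\big).
$$

Let $\mathcal E=(z'^2+\varpi^2z^2)^{1/2}$, which is initially $O(\eta^2)$. Since $x_P'<0$, we have $(\varpi^2)'\le{\rm const}\cdot\eta$. Thus

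$$
\mathcal E'\lesssim\eta^4u^{-7}+\big(\eta u^{-1}+\eta^2u^{-7/2}+\mathcal Eu^{-1}\big)\,\mathcal E .
$$

Assume $\mathcal E\le M\eta^2u^{-5/2}$ on an initial interval, and use $ds=-2u\,du/\eta$. The three terms in the bracket have integrals $O(1)$, $O(\eta^{2/5})$ and $O(M\eta^{2/5})$. The source has integral $O(\eta^3u^{-5})=O(\eta^2u^{-5/2})$.

For small $\eta$, Gronwall's inequality returns the assumed bound with a constant independent of $M$. The bound therefore holds throughout, and

$$
x-x_P=O(\eta^2u^{-3}),\qquad x'-x_P'=O(\eta^2u^{-5/2}). \tag{A2}
$$

### 3. Transition

In the variables $x/\ell$ and $T=s/\sigma$, Eq. (A1) differs from (4.1) by $O(\eta^{2/5})$ on bounded sets. By (A2), so do the data at $T=-L$. For any fixed $T_1<T_p$, continuous dependence gives

$$
x/\ell=X+O(\eta^{2/5})\quad\text{in }C^1[-L,T_1]. \tag{A3}
$$

### 4. Plunge

Take $T_1$ close to $T_p$. We use $\xi=-x$ as independent variable, from $\xi_1=-\ell X(T_1)\asymp\eta^{2/5}$ to a small fixed $\xi_2$. The function $Q=x'^2$ satisfies

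$$
\frac{dQ}{d\xi}=2g\,(\xi^2+\eta s)-2g_1Q+2\eta g_2\sqrt Q,\qquad \frac{ds}{d\xi}=Q^{-1/2}.
$$

We compare $(Q,s)$ with three other pairs:

- the Painlevé pair $(Q_P,s_P)$;
- the cubic pair $Q_c=\frac23g_0\xi^3$, $s_c=-(6/g_0\xi)^{1/2}$;
- the geodesic pair, with $Q_0=Q_c+O(\xi^4)$ and $s_0=s_c+O(\xi^{1/2})$.

As long as $Q$ is within a factor 2 of $Q_c$, we have $s=O(\sigma)$ and $J=O(\eta^{4/5})$. Subtracting the geodesic equation then gives

$$
\frac{d(Q-Q_0)}{d\xi}=2g_0\eta s+O\big(\eta^{4/5}\xi+|Q-Q_0|\big),\qquad \frac{d(Q_P-Q_c)}{d\xi}=2g_0\eta s_P. \tag{A4}
$$

The Laurent expansion gives $X'^2-\frac23|X|^3=O(|X|)$. With (A3) and (A4), it follows that

$$
|Q-Q_0|+|Q_P-Q_c|\le M\eta^{4/5}\xi \tag{A5}
$$

for small $\eta$, with $M$ independent of $T_1$. Relative to $Q_c$, this is $O\big(X(T_1)^{-2}\big)$. For $T_1$ close enough to $T_p$ and $\xi_2$ small, the assumption on $Q$ therefore persists up to $\xi_2$.

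Now define

$$
d=(Q-Q_0)-(Q_P-Q_c),\qquad e=(s-s_0)-(s_P-s_c).
$$

At $\xi_1$, Eq. (A3) gives $d=O(\eta^{8/5})$ and $e=O(\eta^{1/5})$. From (A4), (A5) and the mean value theorem,

$$
\frac{dd}{d\xi}=O\big(\eta|e|+\eta^{4/5}\xi\big),\qquad \frac{de}{d\xi}=O\big(\xi^{-9/2}|d|+\eta^{4/5}\xi^{-5/2}\big).
$$

With $\bar e(\xi)=\sup_{[\xi_1,\xi]}|e|$, the first relation gives $|d|\lesssim\eta\xi\bar e+\eta^{4/5}\xi^2$. The second then gives

$$
\Big|\frac{de}{d\xi}\Big|\lesssim\eta\,\xi^{-7/2}\,\bar e+\eta^{4/5}\xi^{-5/2}.
$$

The coefficient of $\bar e$ has a bounded integral, and the last term has integral $O(\eta^{1/5})$. Hence $e=O(\eta^{1/5})$.

The Laurent expansion also gives $s_P-s_c=T_p\sigma+O(\eta^{4/5}\xi^{-5/2})$. Therefore

$$
s=T_p\sigma+s_0(\xi)+O\big(\eta^{1/5}+\eta^{4/5}\xi^{-5/2}\big), \tag{A6}
$$

where the constant in the last term is independent of $T_1$.

### 5. Time and phase

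The quantities $t-s/K_*$ and $\theta\equiv\varphi-\omega_*t$ are integrals $\int f\,ds$, with $f=1/K-1/K_*$ and $f=(\omega-\omega_*)/K$ respectively. Both functions are smooth, are even in $x'$, and vanish at the lso.

In the inspiral, (A2) shows that $f$ differs from its adiabatic value by $O(\eta^2u^{-4})$. So $t$ and $\theta$ differ from their adiabatic values at the same $s$ by $O(\eta/u^2)=O(1/|s|)$.

In the transition, $f=O(\eta^{2/5})$ for a time $O(\eta^{-1/5})$. Both integrals are then $O(\eta^{1/5})$, for the signal and for the adiabatic solution.

In the plunge, let $f_0=O(\xi)$ be the geodesic value of $f$. By (A5),

$$
fQ^{-1/2}-f_0Q_0^{-1/2}=O(\eta^{4/5}\xi^{-5/2}),
$$

which integrates to $O(\eta^{1/5})$. The geodesic integral over $0<\xi<\xi_1$ has the same order. Combining this with (A6),

$$
\theta=\theta_0(\xi)+O(\eta^{1/5}),\qquad t=t_p+t_0(\xi)+O\big(\eta^{1/5}+\eta^{4/5}\xi^{-5/2}\big). \tag{A7}
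$$

Here $t_0\asymp-\xi^{-1/2}$ and $\theta_0$ are the geodesic time and phase, with the origins fixed in Sec. IV. The amplitudes differ by $O(\eta^{4/5})$.

### 6. The waveform

We now bound $\varrho$ in (4.3), region by region.

*Inspiral.* The waveform $Z_{\rm ad}$ has a bounded derivative there, so $Z-Z_{\rm ad}=O(1/|t|)$. Also $\Pi(t-t_p)=O(1/|t|)$. The contribution to $\int|\varrho|^2dt$ is $O(1/\sigma)=O(\eta^{1/5})$.

*Transition.* The envelopes of $Z$ and of the approximation are both $a_*+O(\eta^{1/5})$, for a time $O(\eta^{-1/5})$. The contribution is $O(\eta^{1/5})$.

*Plunge up to $\xi_2$.* The envelope of the approximation is $B_0(t-t_p)+O(\eta)$. That of the signal is $B_0(t_0(\xi))+O(\eta^{1/5})$. For $T_1$ close to $T_p$, the time error in (A7) is less than $|t_0|/2$. Since $\dot B_0=O(t_0^{-2})=O(\xi)$ there,

$$
\varrho=O\big(\eta^{1/5}+\eta^{4/5}\xi^{-3/2}\big)=O(\eta^{1/5}).
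$$

This region also lasts a time $O(\eta^{-1/5})$ and contributes $O(\eta^{1/5})$.

*Final fall and ring-down.* At $\xi_2$, the state, the phase $\theta$ and the time $t-t_p$ are within $O(\eta^{1/5})$ of their geodesic values. By property 3, the light ring is crossed transversally after a bounded time. Continuous dependence and property 4 give $\varrho=O(\eta^{1/5})$ with exponential decay. The contribution is $O(\eta^{2/5})$.

Adding the four contributions proves (4.3). ∎

## References

[1] T. Damour, B. R. Iyer and B. S. Sathyaprakash, Phys. Rev. D **63**, 044023 (2001).

[2] A. Buonanno and T. Damour, Phys. Rev. D **62**, 064015 (2000).

[3] A. Buonanno, B. R. Iyer, E. Ochsner, Y. Pan and B. S. Sathyaprakash, arXiv:0907.0700.

[4] R. J. E. Smith, I. Mandel and A. Vecchio, arXiv:1302.6049.

[5] R. Gamba, S. Bernuzzi and A. Nagar, arXiv:2012.00027.

[6] M. Haberland and A. Buonanno, arXiv:2606.02690.

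[7] T. Damour, B. R. Iyer and B. S. Sathyaprakash, Phys. Rev. D **62**, 084036 (2000).

[8] A. Ori and K. S. Thorne, Phys. Rev. D **62**, 124022 (2000).

[9] G. Compère, K. Fransen and C. Jonas, Class. Quantum Grav. **37**, 095013 (2020).

[10] A. Ribes Metidieri, B. Bonga, B. Krishnan and J. L. Jaramillo, arXiv:2606.13786.

[11] G. Compère and L. Küchler, arXiv:2112.02114.

[12] L. Küchler, G. Compère and A. Pound, arXiv:2506.02189.

[13] S. Hadar and B. Kol, Phys. Rev. D **84**, 044019 (2011).

[14] T. Damour, B. R. Iyer and B. S. Sathyaprakash, Phys. Rev. D **57**, 885 (1998).

[15] C. Chester, B. Friedman and F. Ursell, Proc. Cambridge Philos. Soc. **53**, 599 (1957).

[16] E. M. Stein, *Harmonic Analysis* (Princeton University Press, 1993), Chap. VIII.

[17] N. Joshi and A. V. Kitaev, Stud. Appl. Math. **107**, 253 (2001).

[18] A. Adali and S. Tanveer, arXiv:1412.3782.
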